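\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{titlesec}
\usepackage[top=3cm,bottom=3cm,left=3.1cm,right=3.1cm]{geometry}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}
\newenvironment{proof}[1][Proof]{\textrm{\em #1.} }{\hfill$\Box$\medskip}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Hc{\mathcal{H}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
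\let\emptyset\varnothing

\begin{document}

\title{\bf\normalsize\MakeUppercase{Vertex-minimal triangulations of connected sums of two and three sphere bundles over the circle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least number of vertices in a triangulation of a connected sum of two or three $S^{d-1}$-bundles over the circle, orientable or not, for every $d\ge9$. In all four cases it is $3d+3$. In these dimensions, this solves a problem of Lutz, Sulanke and Swartz for two and three summands. The lower bound holds for every closed manifold whose first mod $2$ Betti number is at least two, and it follows from a computation in the threefold deleted join. The matching triangulations are explicit.
\blfootnote{\hspace{-0.3cm}\emph{Keywords:} minimal triangulations, sphere bundles, Walkup's class, deleted joins, Betti numbers.}
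\end{abstract}

\section*{Introduction}

A basic problem of Combinatorial Topology is to find the least number $\mu(M)$ of vertices in a simplicial triangulation of a closed manifold $M$. In dimension greater than two, the answer is known for very few manifolds \cite{Lu}. The first test cases are the connected sum $\Sigma_k^d$ of $k$ copies of $S^{d-1}\times S^1$, and the connected sum $\widetilde\Sigma_k^d$ of $k$ copies of the non-orientable $S^{d-1}$-bundle over $S^1$. Lutz, Sulanke and Swartz posed the problem of constructing series of vertex-minimal triangulations of these manifolds. They also asked whether such triangulations can be found in the class $\Hc^d$ generated from the boundary of a simplex by subdivisions of facets, connected sums and handle additions \cite[Problem 7]{LSS}.\smallskip

For $k=1$ the problem is solved. The minimum is $2d+3$ or $2d+4$, according to the orientability and the parity of $d$ \cite{BK,Ku,BD1,CSS}. For larger $k$, the main tool has been an inequality derived in \cite[Theorem 5]{LSS} from a theorem of Novik and Swartz \cite{NS}: a closed connected triangulated $d$-manifold $M$ with $n$ vertices, $d\ge3$, satisfies
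\begin{equation}\label{eq:NS}
\binom{n-d-1}{2}\ \ge\ \binom{d+2}{2}\beta_1(M),
\end{equation}
where $\beta_1(M)=\dim H^1(M;\FF_2)$. Equality holds for a $15$-vertex triangulation of $\widetilde\Sigma^4_3$ due to Bagchi and Datta \cite{BD2}, and for a series of Datta and Singh with $k=d^2+5d+6$ \cite{DS}. Ten values of $k\ge2$ are settled for $d=3$ in \cite{LSS}.

For a fixed $k\ge2$ and large $d$, these results leave a gap which is linear in $d$. For $k=2$ and $k=3$, inequality (\ref{eq:NS}) requires about $(1+\sqrt2)d$ and $(1+\sqrt3)d$ vertices. Singh showed that equality never holds for $k=2$ and $d\ge4$ \cite{Si}. On the other hand, connected sums of K\"uhnel's triangulations \cite{Ku} have $3d+5$ and $4d+7$ vertices. The bounds of Pave\v si\'c \cite{Pa} concern non-free fundamental groups, and do not apply here.\smallskip

In this paper we close both gaps. Our main result is\medskip

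\noindent\textbf{Theorem \ref{Thm:main}.} \textit{Let $d\ge9$ and $k\in\{2,3\}$. Then
$$
\mu(\Sigma_k^d)=\mu(\widetilde\Sigma_k^d)=3d+3,
$$
and in each case the minimum is attained by a member of $\Hc^d$.}\medskip

The lower bound uses only the hypothesis $\beta_1(M)\ge2$ (Theorem \ref{Thm:lower}). For $4\le d\le8$ our method falls short by one vertex: we prove that $\mu(\Sigma_2^d)$ and $\mu(\widetilde\Sigma_2^d)$ belong to $\{3d+2,3d+3\}$.\smallskip

The paper has five sections. Section \ref{sec1} collects the background and two lemmas on non-faces. In Section \ref{sec2} we describe two cohomology groups of the threefold deleted join of a simplicial complex by means of three subspaces of a tensor space (Proposition \ref{Prop:tensor}).

Section \ref{sec3} contains the lower bound. Two independent classes in $H^1(M;\FF_2)$ give a non-zero class of the deleted join, through a product of \textit{zero-divisors} in the sense of Farber \cite{Fa}. Cup products in $M$ itself were used to bound vertex numbers in \cite{GMP}. The main step is then to prove that the group containing our class vanishes if $M$ has $3d+2$ vertices (Proposition \ref{Prop:vanish}).

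In Section \ref{sec4} we construct the triangulations. As in \cite{Ku,DS}, they are boundaries of handlebodies described by their dual graphs. Section \ref{sec5} combines the two bounds, and determines the largest first Betti number of a $d$-manifold with at most $3d+4$ vertices, for $d\ge9$.

\section{Preliminaries}\label{sec1}

\subsection{Triangulated manifolds.} All homology and cohomology groups have coefficients in $\FF=\FF_2$. A \textit{triangulated $d$-manifold} is a finite simplicial complex $M$ whose realization $|M|$ is a closed connected topological $d$-manifold. We denote by $V$ its vertex set, and we put $n=|V|$. The empty set is a face. A \textit{non-face} is any subset of $V$ which is not a face. Thus every set with at least $d+2$ elements is a non-face. Subdividing a facet increases $n$ by one and does not change $|M|$.

\subsection{Stacked balls and handlebodies.} A \textit{stacked $(d+1)$-ball} is obtained from a $(d+1)$-simplex by repeatedly attaching a $(d+1)$-simplex with one new vertex along a boundary $d$-face. Identifying two disjoint boundary $d$-faces amounts to attaching a $1$-handle. By a \textit{handlebody of genus $k$} we mean a connected simplicial complex obtained from disjoint stacked balls by such identifications, in which no further faces become identified, and whose first Betti number is $k$. For $k\ge1$, its boundary triangulates $\Sigma^d_k$ if the handlebody is orientable, and $\widetilde\Sigma^d_k$ otherwise. On the boundary, each identification is a connected sum or a handle addition in the sense of Walkup \cite{Wa}. Hence the boundary belongs to $\Hc^d$.

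We shall use the following \textit{substitution rule}. Suppose that a facet $F'$ is obtained from a facet $F$ by replacing $u$ with $v$, and that $F$ is oriented by an ordering of its vertices. Then the coherent orientation of $F'$ is the opposite of the ordering obtained by writing $v$ in the place of $u$.

\subsection{Non-faces.} Let $M$ be a triangulated $d$-manifold with $d\ge3$ and $H^1(M)\ne0$. Fix a $1$-cocycle $h$ which is not a coboundary, and extend it by zero to all pairs of vertices. We call a set $\{u,v,w\}$ of three vertices an \textit{odd triple} if $h(uv)+h(vw)+h(uw)=1$. Every odd triple is a non-face. Moreover, every set of four vertices contains an even number of odd triples.

\begin{Lem}\label{Lem:odd}
Let $C$ be a face of $M$. Then every vertex $x\in V\setminus C$ lies in an odd triple disjoint from $C$.
\end{Lem}
\begin{proof}
Put $W=V\setminus C$, and suppose that no odd triple in $W$ contains $x$. Set $\varphi(x)=0$ and $\varphi(u)=h(xu)$ for $u\in W\setminus\{x\}$. Then $h=\delta\varphi$ on the induced subcomplex $M[W]$. This subcomplex is a deformation retract of $|M|\setminus|C|$. By duality, $H^1(|M|,|M|\setminus|C|)\cong H_{d-1}(|C|)=0$. So $H^1(M)\to H^1(M[W])$ is injective, contrary to the choice of $h$.
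\end{proof}

The next lemma is a form of the van Kampen--Flores theorem.

\begin{Lem}\label{Lem:sparse}
Every set of $d+3$ vertices of a triangulated $d$-manifold contains a non-face with at most $\lfloor d/2\rfloor+2$ elements.
\end{Lem}
\begin{proof}
Write $d=2q+t$ with $t\in\{1,2\}$, so that $t+q+1=\lfloor d/2\rfloor+2$. If the statement fails, then $M$ contains the join $L$ of a simplex with $t$ vertices and of the $q$-skeleton of a simplex with $2q+3$ vertices. Since $|L|$ is a cone, it can be shrunk into a Euclidean neighborhood of its apex. Hence it embeds in $\RR^d$.

The twofold deleted joins of the two factors of $L$ are the spheres $S^{t-1}$ and $S^{2q+1}$. Therefore the twofold deleted join of $L$ is $S^{d+1}$. By the Borsuk--Ulam theorem, a complex with this property does not embed in $\RR^d$; see \cite[Sections 5.5 and 5.6]{Ma} for these facts. This is a contradiction.
\end{proof}

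\section{Basic concepts}\label{sec2}

In this section $K$ is any simplicial complex on a set $V$ with $n$ elements.

\begin{Def}\rm
A \textit{configuration} is an ordered triple $(A_1,A_2,A_3)$ of pairwise disjoint subsets of $V$. Its \textit{degree} is $|A_1|+|A_2|+|A_3|$. A configuration of degree $n$ is called a \textit{partition}; its parts may be empty.

Let $Y$ be the cochain complex over $\FF$ having the configurations as a basis, whose differential adds one unused vertex to one of the three sets in all possible ways. For $J\subseteq\{1,2,3\}$, let $Y_J$ be the subcomplex spanned by the configurations with $A_i\notin K$ for all $i\in J$. We set
$$
X=X(K):=Y/(Y_1+Y_2+Y_3).
$$
\end{Def}

The triples of pairwise disjoint faces of $K$ form a basis of $X$. So, up to a shift of the degree by one, $X$ is the reduced cochain complex of the \textit{threefold deleted join} of $K$.\smallskip

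Let $e_1,e_2,e_3$ be the non-zero vectors of $\FF^2$, so that $e_1+e_2+e_3=0$, and let $T=(\FF^2)^{\otimes V}$. For a partition $(A,B,C)$, we denote by $[A,B,C]\in T$ the tensor with factor $e_1$ on $A$, $e_2$ on $B$, and $e_3$ on $C$. Thus
\begin{equation}\label{eq:move}
[A\cup\{v\},B,C]+[A,B\cup\{v\},C]=[A,B,C\cup\{v\}]
\end{equation}
whenever these triples are partitions. Let $T_J\subseteq T$ be the span of the tensors $[A_1,A_2,A_3]$ with $A_i\notin K$ for all $i\in J$. We write $T_1$, $T_{12}$, $T_{123}$, and so on.

The tensors $[A,V\setminus A,\emptyset]$ form a basis of $T$. Expanding $e_3=e_1+e_2$, we see that $T_1$ is spanned by those with $A\notin K$, and $T_2$ by those with $V\setminus A\notin K$. Likewise, $T_{12}$ is spanned by those satisfying both conditions. Hence $T_{12}=T_1\cap T_2$. By symmetry, $T_{ij}=T_i\cap T_j$ for all $i\ne j$.

\begin{Lem}\label{Lem:basis}
For every face $C\in K$, choose a partition $(A_C,B_C,C)$. Then the classes of the tensors $[A_C,B_C,C]$ form a basis of $T/T_3$.
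\end{Lem}
\begin{proof}
By the preceding discussion, the tensors $[V\setminus C,\emptyset,C]$ with $C\in K$ give a basis of $T/T_3$. Expanding $e_2=e_1+e_3$ shows that $[A_C,B_C,C]$ equals $[V\setminus C,\emptyset,C]$ plus tensors $[V\setminus C',\emptyset,C']$ with $C'\supsetneq C$. So the transition matrix is unitriangular.
\end{proof}

\begin{Prop}\label{Prop:tensor}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] If $T_{12}+T_3=T$, then $H^{n-1}(X)=0$.
\item[\textup{(b)}] $H^{n-2}(X)\cong(T_{12}\cap T_3)/T_{123}$.
\end{enumerate}
\end{Prop}
\begin{proof}
The complex $Y$ is the tensor product, over $v\in V$, of the complexes $\FF\to\FF^3$, $1\mapsto(1,1,1)$. Hence its cohomology is concentrated in degree $n$, where it equals $T$. The image of $H^n(Y_J)$ in $T$ is $T_J$.

Let $|J|\in\{1,2\}$, and filter $Y_J$ by $\sum_{i\in J}|A_i|$. The associated graded complex is a direct sum over the choices of the non-faces $A_i$, $i\in J$. Each summand is a shifted tensor product of complexes $\FF\to\FF^{3-|J|}$, one for each remaining vertex. If $|J|=1$, it has one-dimensional cohomology, in degree $n$. If $|J|=2$, it is acyclic unless no vertex remains, and in that case it is $\FF$ in degree $n$. Therefore the cohomology of $Y_J$ is concentrated in degree $n$, and has the same dimension as $T_J$. Thus $H^n(Y_J)=T_J$.

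Put $Y'=Y_1+Y_2+Y_3$ and $Y''=\Ker(\bigoplus_iY_i\to Y')$. We have exact sequences
\begin{gather*}
0\to Y'\to Y\to X\to0,\qquad 0\to Y''\to\textstyle\bigoplus_iY_i\to Y'\to0,\\
0\to Y_{123}\to\textstyle\bigoplus_{i<j}Y_{ij}\to Y''\to0.
\end{gather*}
The last one is checked on each configuration separately. The first two give
$$
H^{n-1}(X)\cong\Ker\big(H^n(Y')\to T\big),\qquad
H^{n-2}(X)\cong\Ker\big(H^n(Y'')\to\textstyle\bigoplus_iT_i\big).
$$
All our complexes vanish above degree $n$, so $H^n$ is right exact on them. Consequently $H^n(Y')=\Coker\psi$, where $\psi:\bigoplus_{i<j}T_{ij}\to\bigoplus_iT_i$ is given by
$$
\psi(f_{12},f_{13},f_{23})=(f_{12}+f_{13},\,f_{12}+f_{23},\,f_{13}+f_{23}).
$$
Similarly, $H^n(Y'')$ is the quotient of $\bigoplus_{i<j}T_{ij}$ by the triples $(f,f,f)$ with $f\in T_{123}$.

(a) Let $f_i\in T_i$ satisfy $f_1+f_2+f_3=0$. Choose $u\in T_{12}$ with $f_1+u\in T_3$. Then $f_1+u\in T_{13}$ and $f_2+u\in T_{23}$. Hence $(f_1,f_2,f_3)=\psi(u,f_1+u,f_2+u)$.

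(b) The kernel of $\psi$ consists of the triples $(f,f,f)$ with $f\in T_1\cap T_2\cap T_3$.
\end{proof}

\begin{Expl}\rm
Let $K$ consist of four isolated vertices. Then $T_{123}=0$ and $\dim T_{12}=6$. Modulo $T_3$, the tensor $[A,B,\emptyset]$ is the sum of the basis elements indexed by $\emptyset$ and by the vertices of $B$. So $T_{12}\to T/T_3$ has rank $4$, and $\dim H^2(X)=2$. Indeed, the deleted join is the $3\times4$ chessboard complex, which is a torus.
\end{Expl}

\section{Deleted joins of triangulated manifolds}\label{sec3}

Throughout this section, $M$ is a triangulated $d$-manifold with $d\ge4$, and $X=X(M)$. We first produce a non-zero cohomology class.

\begin{Prop}\label{Prop:class}
If $\beta_1(M)\ge2$, then $H^{3d}(X)\ne0$.
\end{Prop}
\begin{proof}
Let $\Pi\subseteq|M|^3$ be the union of the cells $|A_1|\times|A_2|\times|A_3|$, where $A_1,A_2,A_3$ are pairwise disjoint non-empty faces. In a triple of faces of degree at least $3d-1$, each face has at least $d-3\ge1$ vertices. So in these degrees $X$ coincides with the cellular cochain complex of $\Pi$, shifted by three. Hence $H^{3d}(X)\cong H^{3d-3}(\Pi)$. By Poincar\'e--Lefschetz duality, it suffices to prove that $H^3(|M|^3,|M|^3\setminus\Pi)\ne0$.

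Write points of $|M|$ in barycentric coordinates, and consider the open set
$$
O=\big\{(x,y)\in|M|^2:\textstyle\sum_vx_vy_v>0\big\}.
$$
For $(x,y)\in O$, the point with coordinates $x_vy_v/\sum_wx_wy_w$ lies both in the carrier of $x$ and in the carrier of $y$. Moving $x$ and $y$ linearly to this point shows that the two projections $O\to|M|$ are homotopic.

Let $O_{ij}\subseteq|M|^3$ be the set of triples whose $i$th and $j$th entries form a point of $O$. Then $|M|^3\setminus\Pi=O_{12}\cup O_{23}\cup O_{13}$. For $\gamma\in H^1(M)$, denote by $\gamma_i$ its pullback under the $i$th projection. The class $\gamma_i+\gamma_j$ vanishes on $O_{ij}$, and so it lifts to $H^1(|M|^3,O_{ij})$.

Now let $\alpha,\gamma\in H^1(M)$ be linearly independent. By the relative cup product,
$$
(\alpha_1+\alpha_2)(\gamma_2+\gamma_3)(\alpha_3+\alpha_1)\in H^3(|M|^3)
$$
lifts to $H^3(|M|^3,|M|^3\setminus\Pi)$. Its K\"unneth component in $H^1(M)^{\otimes3}$ is
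$$
\alpha\otimes\gamma\otimes\alpha+\alpha\otimes\alpha\otimes\gamma,
$$
which is not zero.
\end{proof}

Next we show that this group vanishes when there are too few vertices.

\begin{Lem}\label{Lem:codim1}
If $H^1(M)\ne0$ and $n=3d+1$, then $H^{3d}(X)=0$.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem:basis} and Proposition \ref{Prop:tensor}(a), it is enough to show that for every face $C$ the set $W=V\setminus C$ splits into two non-faces. By Lemma \ref{Lem:odd}, $W$ contains an odd triple. Suppose that $W\setminus D$ is a face for every odd triple $D\subseteq W$. Since $|W\setminus D|\ge2d-3\ge d+1$, all these faces are facets, and so is $C$.

Every four-element subset of $W$ contains an even number of odd triples. Hence the sum of the facets $W\setminus D$ is a non-zero $d$-cycle which avoids $C$. But the only non-zero $d$-cycle of $M$ is the sum of all its facets, a contradiction.
\end{proof}

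\begin{Prop}\label{Prop:vanish}
If $H^1(M)\ne0$, $d\ge9$ and $n=3d+2$, then $H^{3d}(X)=0$.
\end{Prop}
\begin{proof}
By Proposition \ref{Prop:tensor}(b), we must prove that $T_{12}\cap T_3=T_{123}$.

Call a non-face \textit{small} if it has at most $d-3$ elements. Odd triples are small. Since $d\ge9$, we have $\lfloor d/2\rfloor+2\le d-3$. So, by Lemma \ref{Lem:sparse}, every set of at least $d+3$ vertices contains a small non-face.

Call a partition $(A,B,C)$ \textit{good} if $C$ is a face, $A$ and $B$ are non-faces, and at least one of $A,B$ contains a small non-face. Let $G_m$ be the sum of $T_{123}$ and of the span of the tensors of all good partitions with $|C|\ge m$. Then $G_{d+2}=T_{123}$. Moreover $G_0=T_{12}$. Indeed, $T_{12}$ is spanned by the tensors $[A,B,\emptyset]$ with $A,B\notin M$, and the larger of $A$ and $B$ has at least $(3d+2)/2\ge d+3$ elements.\medskip

\textsc{Claim.} \textit{Let $C$ be a face with $|C|=m$. There exist good partitions with third part $C$, and their tensors are all congruent modulo $G_{m+1}$.}\medskip

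Put $W=V\setminus C$, so that $|W|\ge2d+1$. Let $A_0,B_0\subseteq W$ be disjoint non-faces, at least one of which is small. Any two partitions $(A,B,C)$ with $A\supseteq A_0$ and $B\supseteq B_0$ are connected by moving vertices of $W\setminus(A_0\cup B_0)$, one at a time, between the first two parts. By (\ref{eq:move}), moving $v$ changes the tensor by some $[A',B',C\cup\{v\}]$ with $A'\supseteq A_0$ and $B'\supseteq B_0$. If $C\cup\{v\}$ is a face, this partition is good. Otherwise its tensor lies in $T_{123}$. In both cases the change lies in $G_{m+1}$.

For a small non-face $S\subseteq W$, the set $W\setminus S$ has at least $d+4$ elements, so it is a non-face. Let $\lambda(S)$ and $\rho(S)$ be the classes modulo $G_{m+1}$ of $[S,W\setminus S,C]$ and $[W\setminus S,S,C]$, respectively. By the previous paragraph, a good partition $(A,B,C)$ has class $\lambda(S)$ whenever $S\subseteq A$, and class $\rho(S)$ whenever $S\subseteq B$. We show that all these classes coincide.

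Let $S,S'\subseteq W$ be small non-faces with $|S\cup S'|\le d-1$. Then $W\setminus(S\cup S')$ has at least $d+2$ elements, and hence is a non-face. Using the two good partitions with parts $S\cup S'$ and $W\setminus(S\cup S')$, we get
\begin{equation}\label{eq:close}
\lambda(S)=\lambda(S')\quad\text{and}\quad\rho(S)=\rho(S').
\end{equation}
This applies to any two odd triples in $W$, because $6\le d-1$. Furthermore, by Lemma \ref{Lem:odd}, every small non-face $S\subseteq W$ meets an odd triple $D\subseteq W$. Then $|S\cup D|\le(d-3)+2=d-1$, and (\ref{eq:close}) applies to $S$ and $D$. Therefore $\lambda$ and $\rho$ are constant.

Finally, take an odd triple $D\subseteq W$. Since $|W\setminus D|\ge2d-2\ge d+3$, there is a small non-face $S\subseteq W\setminus D$. The good partition $(D,W\setminus D,C)$ shows that $\lambda(D)=\rho(S)$. This proves the Claim.\medskip

Choose one good partition $(A_C,B_C,C)$ for each face $C$. By the Claim and descending induction on $m$, their tensors span $G_0=T_{12}$ modulo $T_{123}$. By Lemma \ref{Lem:basis}, they are linearly independent modulo $T_3$. Since $T_{123}\subseteq T_3$, it follows that $T_{12}\cap T_3=T_{123}$.
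\end{proof}

We can now prove the lower bound.

\begin{Thm}\label{Thm:lower}
Let $M$ be a triangulated $d$-manifold with $n$ vertices and $\beta_1(M)\ge2$. If $d\ge9$, then $n\ge3d+3$. If $4\le d\le8$, then $n\ge3d+2$.
\end{Thm}
\begin{proof}
If $n\le3d+1$, we subdivide facets until $n=3d+1$. Then Proposition \ref{Prop:class} contradicts Lemma \ref{Lem:codim1}. If $d\ge9$ and $n=3d+2$, it contradicts Proposition \ref{Prop:vanish}.
\end{proof}

\section{Triangulations with $3d+3$ vertices}\label{sec4}

In this section $d\ge4$ and
$$
V=V_0\cup V_1\cup V_2,\qquad V_i=\{(i,a):0\le a\le d\},
$$
where the index $i$ is read modulo $3$. We call $a$ the \textit{label} of $(i,a)$. An edge is \textit{mixed} if its vertices lie in different sets $V_i$. The \textit{weight} of an edge is the sum of its two labels. Our handlebodies are unions of two complexes on $V$ which have no mixed edge in common.

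\begin{Def}\rm
Let $s_0,s_1,s_2\ge2$ be integers with sum $d+2$. Put $Z_i=\{(i,a):d-s_i<a\le d\}$ and $Z=Z_0\cup Z_1\cup Z_2$. For each $i$, let
$$
L_i(0),L_i(1),\dots,L_i(d+1-s_i)
$$
be an ordering of $Z\setminus Z_i$, and assume that the last entries of the three lists are distinct. The \textit{tripod} with these data is the complex $P$ with facets
$$
P_{i,a}=\{(i,b):a\le b\le d\}\cup\{L_i(0),\dots,L_i(a)\},\qquad 0\le a\le d+1-s_i.
$$
\end{Def}

For $a=d+1-s_i$ we get $P_{i,a}=Z$. The facet $P_{i,a}$ is obtained from $P_{i,a+1}$ by replacing $L_i(a+1)$ with the new vertex $(i,a)$. The three legs start at distinct $d$-faces of $Z$. Hence $P$ is a stacked $(d+1)$-ball, and $V_i\subset P_{i,0}$ is a boundary $d$-face. The mixed edges of $P$ are of two kinds:
\begin{enumerate}
\item[-] the mixed edges contained in $Z$, which have weight at least $d+2$;
\item[-] the edges $\{(i,a),L_i(t)\}$ with $0\le t\le a\le d-s_i$.
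\end{enumerate}
For the first assertion, note that $(d+1-s_i)+(d+1-s_j)=d+s_\ell$ when $\{i,j,\ell\}=\{0,1,2\}$.

\begin{Lem}\label{Lem:glue}
Let $Q$ be an oriented handlebody of genus $g$ on $V$ having $V_0,V_1,V_2$ as boundary $d$-faces. Let $P$ be a tripod which shares no mixed edge with $Q$.
\begin{enumerate}
\item[\textup{(a)}] $P\cup Q$ is a handlebody of genus $g+2$, and its boundary has $3d+3$ vertices.
\item[\textup{(b)}] Orient $P$ by a fixed ordering of $Z$. Put $\varepsilon_i=1$ if $P$ and $Q$ induce opposite orientations on $V_i$, and $\varepsilon_i=-1$ otherwise. Then $P\cup Q$ is orientable if and only if $\varepsilon_0=\varepsilon_1=\varepsilon_2$.
\item[\textup{(c)}] Exchanging two entries of $L_i$, neither of them first or last, reverses $\varepsilon_i$ and preserves the other two signs.
\end{enumerate}
\end{Lem}
\begin{proof}
A common face of $P$ and $Q$ contains no mixed edge, so it lies in some $V_i$. Thus $P$ and $Q$ are glued exactly along three disjoint boundary $d$-faces, whose boundaries stay in the boundary of the union. This gives (a) and (b).

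By the substitution rule, the orientation of $P_{i,0}$ is obtained from that of $Z$ by writing $(i,t-1)$ in the place of $L_i(t)$ for all $t\ge1$, and multiplying by $(-1)^{d+1-s_i}$. An exchange as in (c) preserves the set $P_{i,0}$ and transposes two vertices in this ordering. It does not affect the other legs.
\end{proof}

Two tripods give genus two.

\begin{Thm}\label{Thm:two}
For all $d\ge4$, both $\Sigma_2^d$ and $\widetilde\Sigma_2^d$ have triangulations in $\Hc^d$ with $3d+3$ vertices.
\end{Thm}
\begin{proof}
Choose any $s_0,s_1,s_2\ge2$ with sum $d+2$. Let $L_i$ consist of $(i+1,d)$, then $Z_{i-1}$ by decreasing labels, and then the rest of $Z_{i+1}$ by decreasing labels. Its last entry lies in $Z_{i+1}$, so we obtain a tripod $P$. The entry $L_i(t)$ has label at least $d+1-t$ for $t\ge1$. Hence all mixed edges of $P$ have weight at least $d+1$, except for the three edges $\{(i,0),(i+1,d)\}$.

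Let $Q$ be the image of $P$ under $(i,a)\mapsto(i,d-a)$. All mixed edges of $Q$ have weight at most $d-1$, except for the three edges $\{(i,d),(i+1,0)\}$. These differ from the exceptional edges of $P$. So $P$ and $Q$ share no mixed edge.

Keeping $Q$ fixed, we may exchange $L_i(1)$ and $L_i(2)$ for any $i$. Neither entry is last, because each list has at least four entries. The only edge created by the exchange is $\{(i,1),(i-1,d-1)\}$, which does not belong to $Q$. By Lemma \ref{Lem:glue}, we can prescribe the signs $\varepsilon_i$ arbitrarily, and we obtain handlebodies of genus two of both kinds.
\end{proof}

For genus three we replace the second tripod by a cyclic sequence of simplices, similar to the one in K\"uhnel's construction \cite{Ku}.

\begin{Def}\rm
Put $F_i=V_i\cup\{(i+1,1)\}$. We pass from $F_i$ to $F_{i+1}$ in $d+1$ steps. At step $t=1,\dots,d+1$, we remove the $t$th vertex of the first list below and insert the $t$th vertex of the second:
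\begin{gather*}
(i,1),\ (i,d),\ (i,d-1),\ \dots,\ (i,2),\ (i,0);\\
(i+1,0),\ (i+1,2),\ \dots,\ (i+1,d-2),\ (i+2,1),\ (i+1,d-1),\ (i+1,d).
\end{gather*}
Let $Q_1$ be the complex generated by the resulting cyclic sequence of $3d+3$ sets. Let $Q_2$ be defined in the same way, after exchanging $(0,2)$ and $(0,3)$ in the first list for $i=0$.
\end{Def}

\begin{Lem}\label{Lem:tube}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] $Q_1$ and $Q_2$ are handlebodies of genus one having $V_0,V_1,V_2$ as boundary $d$-faces. Exactly one of them is orientable.
\item[\textup{(b)}] Let $d\ge5$. The pair $\{(i,a),(i+1,b)\}$ is an edge of neither $Q_1$ nor $Q_2$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $b=d$;
\item[\textup{(ii)}] $b=d-1$ and $a\ne0$;
\item[\textup{(iii)}] $a,b\ge2$, $a+b\ge d+2$ and $(i,a)\ne(0,3)$.
\end{enumerate}
\end{enumerate}
\end{Lem}
\begin{proof}
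(a) Every vertex is inserted once and removed once, so the facets containing it form an arc of the cyclic sequence. The facet $F_i$ meets its successor in $R_i=F_i\setminus\{(i,1)\}$, and the sets $R_0,R_1,R_2$ partition $V$. Thus any two vertices avoid some $R_i$. Cutting the cycle there, we see that their arcs meet in an arc or not at all. Now let $A$ be a face and $x\in A$. The facets containing $A$ form an intersection of subarcs of the arc of $x$, and hence they form an arc.

Cut the cycle at $R_0$, and use separate copies of the vertices of $R_0$ at the two ends. No vertex is removed at the step following its insertion, so we obtain a stacked ball in which the two copies of $R_0$ are disjoint boundary $d$-faces. By the arc property, only the subsets of $R_0$ have been doubled. Hence both complexes are handlebodies of genus one.

The successor of $F_i$ does not contain $(i,1)$, and its predecessor does not contain $(i,d)$. So $F_i$ is the only facet containing $V_i$. Finally, transport an orientation of $F_0$ around the cycle by the substitution rule. The results for $Q_1$ and $Q_2$ differ by a transposition. Therefore exactly one of the two complexes is orientable.

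(b) In all three cases $b\ne1$. Then the two vertices can lie in a common facet in only two ways.

The first possibility is that $a=1$ and that they meet between $F_{i+1}$ and $F_{i+2}$. There $(i,1)$ is inserted at step $d-1$. So $(i+1,b)$ must be one of the last two vertices removed, which forces $b\in\{0,2,3\}$. This happens in none of our cases.

The second possibility is that, between $F_i$ and $F_{i+1}$, the vertex $(i+1,b)$ is inserted at an earlier step than the one at which $(i,a)$ is removed. In case (i) the insertion takes place at the last step. In case (ii) it takes place at step $d$, and only $(i,0)$ is removed later. In case (iii) it takes place at step $b$ or later, while $(i,a)$ is removed no later than step $d+2-a\le b$.
\end{proof}

\begin{Thm}\label{Thm:three}
For all $d\ge9$, both $\Sigma_3^d$ and $\widetilde\Sigma_3^d$ have triangulations in $\Hc^d$ with $3d+3$ vertices.
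\end{Thm}
\begin{proof}
Let $Q$ be the orientable one among $Q_1$ and $Q_2$. Take $(s_0,s_1,s_2)=(4,4,d-6)$. Then all $s_i\ge3$, and all labels in $Z$ are at least $6$. Let $L_i$ consist of $(i+1,d)$ and $(i+1,d-1)$, then $Z_{i-1}$ by decreasing labels, and then the rest of $Z_{i+1}$ by decreasing labels. Its last entry lies in $Z_{i+1}$, so we obtain a tripod $P$. Moreover,
\begin{equation}\label{eq:list}
L_i(2),L_i(3)\in V_{i-1},\quad\text{and $L_i(t)$ has label at least $d+2-t$ for $t\ge2$.}
\end{equation}

We check by Lemma \ref{Lem:tube}(b) that no mixed edge of $P$ belongs to $Q$. The edges contained in $Z$ satisfy (iii). An edge $\{(i,a),L_i(t)\}$ with $t\le a$ satisfies (i) if $t=0$, and (ii) if $t=1$. For $t\ge2$, both labels are at least $2$, and the weight is at least $d+2$ by (\ref{eq:list}). If such an edge contains $(0,3)$, then $t\le3$, so its other vertex lies in $V_2$ and not in $V_1$. Hence (iii) applies in every case with $t\ge2$.

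It remains to adjust the orientation. Let $i\in\{0,2\}$, so that $s_{i+1}=4$, and put $t=s_{i-1}+1\ge4$. Then $L_i(t+1)=(i+1,d-2)$ is not the last entry of $L_i$. Exchanging $L_i(t)$ and $L_i(t+1)$ preserves (\ref{eq:list}), and therefore it creates no common mixed edge. By Lemma \ref{Lem:glue}, we can prescribe $\varepsilon_0$ and $\varepsilon_2$ without changing $\varepsilon_1$. So we obtain handlebodies of genus three of both kinds.
\end{proof}

\begin{Expl}\rm
The lists in the last proof also define a tripod $P$ for $d=4$ and $s_0=s_1=s_2=2$. In this case $L_i$ is $(i+1,4),(i+1,3),(i-1,4),(i-1,3)$. The pair $\{(i,a),(i+1,b)\}$ is an edge of $P$ exactly when
$$
b=4,\qquad\text{or}\qquad b=3\ \text{and}\ a\ne0,\qquad\text{or}\qquad(a,b)=(4,2).
$$
These ten values of $(a,b)$ are precisely those which do not give an edge of $Q_1$. Hence the boundary of $P\cup Q_1$ is a $4$-manifold with $15$ vertices and $\beta_1=3$. It attains equality in (\ref{eq:NS}), with the same parameters as the example in \cite{BD2}.
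\end{Expl}

\section{Minimal vertex numbers}\label{sec5}

We now put the two bounds together.

\begin{Thm}\label{Thm:main}
Let $d\ge9$ and $k\in\{2,3\}$. Then
$$
\mu(\Sigma_k^d)=\mu(\widetilde\Sigma_k^d)=3d+3,
$$
and in each case the minimum is attained by a member of $\Hc^d$.
\end{Thm}
\begin{proof}
Both manifolds have $\beta_1=k$. Theorem \ref{Thm:lower} gives the lower bound, and Theorems \ref{Thm:two} and \ref{Thm:three} give the triangulations.
\end{proof}

For $d\ge9$, inequality (\ref{eq:NS}) allows $n=3d+2$ even when $\beta_1=3$. So it is not sharp for any of these manifolds. The true maximum of $\beta_1$ skips the value two.

\begin{Cor}
Let $d\ge9$. The largest value of $\beta_1(M)$ among the triangulated $d$-manifolds $M$ with $n$ vertices is
$$
\begin{cases}
0,&\text{if}\ \ d+2\le n\le2d+2,\\
1,&\text{if}\ \ 2d+3\le n\le3d+2,\\
3,&\text{if}\ \ 3d+3\le n\le3d+4.
\end{cases}
$$
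\end{Cor}
\begin{proof}
The first upper bound follows from (\ref{eq:NS}), and the second from Theorem \ref{Thm:lower}. The third follows from (\ref{eq:NS}), since $\binom{2d+3}{2}<4\binom{d+2}{2}$. The three values are attained by the boundary of a simplex, by K\"uhnel's triangulation with $2d+3$ vertices \cite{Ku}, and by the triangulations of Theorem \ref{Thm:three}, after subdividing facets if necessary.
\end{proof}

\begin{Rem}\rm
For $4\le d\le8$, Theorems \ref{Thm:lower} and \ref{Thm:two} show that $\mu(\Sigma_2^d)$ and $\mu(\widetilde\Sigma_2^d)$ are equal to $3d+2$ or $3d+3$. We do not decide between these two values. The obstacle is the inequality $\lfloor d/2\rfloor+2\le d-3$ used in Proposition \ref{Prop:vanish}, which holds only for $d\ge9$.
\end{Rem}

\begin{thebibliography}{99}
\setlength{\itemsep}{-2pt}

\bibitem{BD1} B. Bagchi, B. Datta, \textit{Minimal triangulations of sphere bundles over the circle}, J. Combin. Theory Ser. A {\bf 115} (2008), 737--752.

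\bibitem{BD2} B. Bagchi, B. Datta, \textit{On Walkup's class $\mathcal K(d)$ and a minimal triangulation of $(S^3\,\widetilde\times\,S^1)^{\#3}$}, Discrete Math. {\bf 311} (2011), 989--995.

\bibitem{BK} U. Brehm, W. K\"uhnel, \textit{Combinatorial manifolds with few vertices}, Topology {\bf 26} (1987), 465--473.

\bibitem{CSS} J. Chestnut, J. Sapir, E. Swartz, \textit{Enumerative properties of triangulations of spherical bundles over $S^1$}, European J. Combin. {\bf 29} (2008), 662--671.

\bibitem{DS} B. Datta, N. Singh, \textit{An infinite family of tight triangulations of manifolds}, J. Combin. Theory Ser. A {\bf 120} (2013), 2148--2163.

\bibitem{Fa} M. Farber, \textit{Topological complexity of motion planning}, Discrete Comput. Geom. {\bf 29} (2003), 211--221.

\bibitem{GMP} D. Govc, W. Marzantowicz, P. Pave\v si\'c, \textit{Estimates of covering type and the number of vertices of minimal triangulations}, Discrete Comput. Geom. {\bf 63} (2020), 31--48.

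\bibitem{Ku} W. K\"uhnel, \textit{Higherdimensional analogues of Cs\'asz\'ar's torus}, Results Math. {\bf 9} (1986), 95--106.

\bibitem{Lu} F. H. Lutz, \textit{Triangulated manifolds with few vertices: combinatorial manifolds}, arXiv:math/0506372.

\bibitem{LSS} F. H. Lutz, T. Sulanke, E. Swartz, \textit{$f$-vectors of $3$-manifolds}, Electron. J. Combin. {\bf 16}(2) (2009), R13.

\bibitem{Ma} J. Matou\v sek, \textit{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{NS} I. Novik, E. Swartz, \textit{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. {\bf 222} (2009), 2059--2084.

\bibitem{Pa} P. Pave\v si\'c, \textit{Triangulations with few vertices of manifolds with non-free fundamental group}, arXiv:1801.05069.

\bibitem{Si} N. Singh, \textit{Non-existence of tight neighborly triangulated manifolds with $\beta_1=2$}, arXiv:1207.7249.

\bibitem{Wa} D. W. Walkup, \textit{The lower bound conjecture for $3$- and $4$-manifolds}, Acta Math. {\bf 125} (1970), 75--107.

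\end{thebibliography}

\end{document}
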